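\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\wh}{\widehat}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em}

\title[Coherence and GCD properties in several variables]{Coherence and GCD Properties of Deformations of Valuation Rings in Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
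Let $V$ be a non-Noetherian valuation domain, and let $R$ be
$V[[T_1,\dots,T_n]]$ or, for perfect $V$ of characteristic $p$, the ring
$W(V)[[T_2,\dots,T_n]]$. We prove that $R$ is a GCD domain exactly when $V$
is almost maximal with value group $\RR$, and that $R$ is coherent exactly
when, in addition, $n=1$. The polynomial ring $R[X]$ is never coherent. We
also show that $W(V)[1/p]$ is coherent if and only if $W(V)$ is, answering a
question of Kedlaya. When $V$ has rank one, the classification holds for
every ring that is complete along a regular sequence with quotient $V$. An
example shows that this last statement fails in rank two.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and history}

Let $V$ be a valuation domain with fraction field $K$ and valuation $v$. If
$V$ is Noetherian, then $V[[T_1,\dots,T_n]]$ is a regular local ring. For
other $V$, even the one-variable ring is rarely coherent or a GCD domain.
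Coherence of $V[[T]]$ fails in rank greater than one, by J{\o}ndrup and Small
\cite{JS}, and for proper dense value groups in $\RR$, by Anderson and
Watkins \cite{AW}. Anderson--Kang--Park \cite{AKP} showed that the GCD
property also forces the value group to be $\RR$. Kedlaya obtained the
corresponding noncoherence theorem for $W(V)$, and asked about the value
group $\RR$ and about the ring $W(V)[1/p]$
\cite[Theorem~1.2 and Remark~1.3]{Ked}.

For complete $K$ with value group $\RR$, Wang proved that coherence and the
GCD property, for $V[[T]]$ and for $W(V)$, are each equivalent to spherical
completeness of $K$ \cite[Theorem~1.1]{Wang}. Aouichaoui--Jones--Wang then
removed the completeness assumption for the coherence of $V[[T]]$
\cite[Theorem~A]{AJW}. For non-Noetherian $V$, their criterion is
\begin{equation}\label{star}\tag{$*$}
V\text{ is almost maximal and }v(K^\times)=\RR .
\end{equation}
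In rank one, \emph{almost maximal} means that nested balls
$\{x\in K\mid v(x-z_j)\geq\rho_j\}$ have a common point whenever the $\rho_j$
are bounded above. Equivalently, the completion $\wh K$ is spherically
complete \cite[Section~2]{AJW}.

These classifications concern one variable. Moreover, while Wang's positive
theorem \cite[Theorem~3.1]{Wang} applies to any $\pi$-torsion-free
$\pi$-adically complete ring with quotient $V$, the known converses use
the constants in $V[[T]]$ or the Teichm\"uller lifts in $W(V)$.

\subsection{Main result}

An \emph{$n$-parameter deformation} of $V$ is a ring $R$ with a regular
sequence $\pi_1,\dots,\pi_n$, where $n\geq1$, such that $R$ is complete and
separated for $I=(\pi_1,\dots,\pi_n)$ and $R/I=V$.

\begin{theorem}\label{thm:main}
Let $R$ be an $n$-parameter deformation of a non-Noetherian valuation domain
$V$. Assume that $V$ has rank one or that $R\to V$ has a multiplicative
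section.
\begin{enumerate}
\item $R$ is a GCD domain if and only if \eqref{star} holds.
\item $R$ is coherent if and only if $n=1$ and \eqref{star} holds.
\item The polynomial ring $R[X]$ is not coherent.
\item If $n=1$, then $R[1/\pi_1]$ is coherent if and only if \eqref{star}
holds.
\end{enumerate}
\end{theorem}

\begin{remark}
The rings $V[[T_1,\dots,T_n]]$ and $W(V)[[T_2,\dots,T_n]]$ have
multiplicative sections, so the theorem covers them for all $n$ and in all
ranks. Part (iv) answers Kedlaya's question on $W(V)[1/p]$. Under
\eqref{star}, coherence and the GCD property part ways as soon as $n=2$.
The coherent rings found in \cite{Wang} lose their coherence when a
single polynomial or power series variable is adjoined.
\end{remark}

The hypothesis of Theorem~\ref{thm:main} cannot be dropped. In higher rank,
the answer depends on the deformation and not only on $V$.

\begin{theorem}\label{thm:example}
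There is a valuation domain of rank two that has a one-parameter deformation
which is a coherent GCD domain.
\end{theorem}

\subsection{Strategy and organization}

Section~\ref{sec:basic} sets up initial forms and treats $R[1/\pi_1]$.
Section~\ref{sec:positive} constructs least common multiples on closed
polydiscs and patches them, in the spirit of Lazard \cite{Lazard}.
Section~\ref{sec:converse} proves the converse in rank one. The use of
rapidly decaying products to record a ball chain modulo $\pi_1^2$ comes from
\cite{AKP,Wang}; we replace their explicit pairs $f,g$ by a counting argument
that needs no section. Section~\ref{sec:noncoherence} places relations of
unbounded complexity along infinitely many divisors. This idea goes back to
Soublin's example of a coherent ring with noncoherent polynomial ring
\cite{Soublin} and to Amar's work on bounded holomorphic functions
\cite{Amar}. Section~\ref{sec:rank} deals with higher rank.

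\section{Deformations and initial forms}\label{sec:basic}

Rings are commutative and unital. A domain is a GCD domain exactly when the
intersection of any two principal ideals is principal. Over a coherent ring,
intersections and colons of finitely generated ideals are finitely generated,
and quotients by such ideals are coherent.

Throughout, $R$ is an $n$-parameter deformation of $V$, and $\pi=\pi_1$. Then
$\gr_IR=V[Z]=V[Z_1,\dots,Z_n]$, so $R$ is a local domain. Conversely, a ring
with a complete separated multiplicative filtration whose graded ring is
$V[Z]$ is a deformation of $V$, and the filtration is the $I$-adic one. In
particular, $R/(\pi_{m+1},\dots,\pi_n)$ is an $m$-parameter deformation.

Write $\bar x$ for the image of $x\in R$ in $V$, and put $v(x)=v(\bar x)$. We
often use that
\begin{equation}\label{eq:power}
v(y)\leq v(x)\quad\Longrightarrow\quad x^r\in(y)+I^r\qquad(r\geq1).
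\end{equation}

\begin{lemma}\label{lem:basic}
Let $d\in R\setminus I$. Then $d$ is a nonzerodivisor modulo each $I^r$, the
ideal $(d)$ is closed, and $\gr_I(R/d)=(V/\bar d)[Z]$. If $d$ is not a unit,
then $\pi_1,\dots,\pi_n$, in any order, is a regular sequence on $R/d$.
\end{lemma}

\begin{proof}
Since $\bar d$ is a nonzerodivisor on $V[Z]$, the relation $dx\in I^r$ implies
$x\in I^r$. This gives the first three claims. The same argument applies
successively to the $\pi_i$, whose initial forms are the variables of
$(V/\bar d)[Z]$.
\end{proof}

\begin{proposition}\label{prop:one}
Suppose that $n=1$.
\begin{enumerate}
\item If $R$ is coherent, then it is a GCD domain.
\item If $R[1/\pi]$ is coherent, then so is $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) is the last step in the proof of \cite[Theorem~3.1]{Wang}. Powers of
the prime $\pi$ can be split off. For $f,g\notin(\pi)$, the ideal
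$(f)\cap(g)$ is finitely generated and $\pi$-saturated, hence principal by
\cite[Lemma~2.3(ii)]{Wang}.

For (ii), let $L$ be the kernel of a map $R^m\to R^l$. It is $\pi$-saturated
in $R^m$ and $\pi$-adically complete. By hypothesis, there is a finitely
generated $M\subseteq L$ such that $L$ is the union of the subgroups
$\{x\in L\mid\pi^sx\in M\}$. By Baire's theorem, one of these subgroups has
open closure. Hence $\pi^eL\subseteq M+\pi^{e+1}L$ for some $e$. It follows
that the image of $M$ in $(R/\pi^{e+1})^m$ meets $\pi^e(R/\pi^{e+1})^m$
exactly in $\pi^eL/\pi^{e+1}L\cong L/\pi L$.

The ring $R/\pi^{e+1}$ is coherent, being obtained from $V$ by square-zero
extensions with finitely presented kernels \cite[Lemma~3.26]{BMS}. So
$L/\pi L$ is finitely generated, and by completeness so is $L$.
\end{proof}

\section{Polydiscs and greatest common divisors}\label{sec:positive}

\begin{theorem}\label{thm:positive}
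If \eqref{star} holds, then $R$ is a GCD domain. If also $n=1$, then $R$ is
coherent.
\end{theorem}

Assume \eqref{star} in this section, and let $k$ be the residue field of $V$.
For $b\in R$ with $0<v(b)<\infty$, put
\[
\wh R=\varprojlim_r\,(R/I^r)^{\wedge}_b,\qquad
\Omega=\varprojlim_r\,(R/I^r)[1/b],\qquad
\wh\Omega=\varprojlim_r\,(\wh R/I^r\wh R)[1/b].
\]
By \eqref{eq:power}, these rings do not depend on $b$. They are deformations
of $\wh V$, $K$ and $\wh K$, respectively, and $\wh R$ is $b$-adically
complete. The rings $\Omega\subseteq\wh\Omega$ are regular local with the same
regular system of parameters, so $\wh\Omega$ is flat over $\Omega$.

Let $A_b$ be the $b$-adic completion of $\wh R[I/b^2]$, and put
$Y_i=\pi_i/b^2$. One should think of $A_b$ as the ring of integral functions
on a closed polydisc. Since $b^2,\pi_1,\dots,\pi_n$ is a regular sequence,
$\wh R[I/b^2]$ is the quotient of a polynomial ring by the relations
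$b^2Y_i=\pi_i$. Thus $A_b$ is $b$-torsion-free and
$A_b/bA_b=(V/\bar b)[Y]$.

The next proof uses the familiar lifting of Gr\"obner bases from the
reduction; compare \cite{KedFF}.

\begin{lemma}\label{lem:disc}
The ring $A_b[1/b]$ is a Noetherian UFD, and $A_b$ is a GCD domain.
\end{lemma}

\begin{proof}
Write $A=A_b$, and let $S=\{c\in R\mid v(c)\leq v(b)\}$. For $c\in S$ we have
$b\in cR+I\subseteq cA+b^2A$, so $c$ divides $b$ in $A$. Therefore
$I\subseteq cA$ and $A/cA=(V/\bar c)[Y]$, and divisibility in $A$ orders $S$
according to $v$. Let $\m$ be the union of the ideals $cA$ with $c\in S$ and
$v(c)>0$. Each such $c$ has a power in $bA$, so $\m$ lies in the Jacobson
radical. Also $A/\m=k[Y]$.

Call $x\in A^m$ \emph{primitive} if its image $\tilde x\in k[Y]^m$ is nonzero.
Every nonzero $x$ is a \emph{scalar} $b^jc$, with $c\in S$, times a primitive
vector. To see this, divide by the largest possible power of $b$, and then by
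a lift of a coefficient of least valuation modulo $b$. Products of primitive
elements are primitive, so $A$ is a domain.

Let $N\subseteq A^m$ be $b$-saturated. Its image $\tilde N\subseteq k[Y]^m$
equals $N/\m N$. Choose $x_1,\dots,x_q\in N$ lifting a Gr\"obner basis of
$\tilde N$. Choose $c\in S$ with $v(c)>0$ so small that every nonzero
coefficient of every $x_i$ modulo $c$ is a unit. Given $x\in N$, the division
algorithm over $V/\bar c$ gives $x'=x-\sum a_ix_i$ whose reduction modulo $c$
involves no leading monomial of an element of $\tilde N$.

If $x'\notin cA^m$, then $x'=c'x_0$ with $v(c')<v(c)$ and $x_0\in N$ primitive.
Every monomial of $\tilde x_0$ then occurs in $x'$ modulo $c$. This is
impossible for the leading monomial of $\tilde x_0$. So $x'\in cN$, and
iteration shows that the $x_i$ generate $N$.

By Nakayama's lemma, lifts of any generators of $\tilde N$ now generate $N$.
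The kernel $N'$ of the resulting map $A^{q'}\to N$ is again saturated, and
$\tilde N'$ is the kernel of $k[Y]^{q'}\to\tilde N$. Hence a finite free
resolution of $\tilde N$, which exists by Hilbert's syzygy theorem, lifts to
one of $N$. Thus $A[1/b]$ is a Noetherian domain over which every finite module
has a finite free resolution. Such a ring is a UFD
\cite[Theorem~20.4]{Mat}.

Finally, let $f=sf_0$ and $g=s'g_0$, with $f_0,g_0$ primitive and with scalars
$s\mid s'$. If $h_0$ is a primitive least common multiple in $A[1/b]$, then
Gauss's lemma gives $fA\cap gA=s'h_0A$.
\end{proof}

Let $B_b\subseteq\wh\Omega$ be the ring of all sums
$\sum_\nu r_\nu Y^\nu$ with $r_\nu\in\wh R$. A coefficient lying in $I\wh R$
can be absorbed into terms of higher degree. Hence, for the filtration induced
by $\wh\Omega$,
\begin{equation}\label{eq:grB}
\gr B_b=\wh V[Z/\bar b^{\,2}]\subseteq\wh K[Z],
\end{equation}
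and $B_b$ is closed. Its quotients by the steps of the filtration are
$b$-adically complete, so the inclusion $\wh R[I/b^2]\subseteq B_b$ extends to
a homomorphism $\varphi_b\colon A_b\to B_b$.

\begin{lemma}\label{lem:flat}
The map $\varphi_b\colon A_b[1/b]\to\wh\Omega$ is flat.
\end{lemma}

\begin{proof}
We have $A_b=\wh R+\sum Y_iA_b+bA_b$, and iteration gives
$A_b=\wh R+\sum Y_iA_b$. So $\n=IA_b[1/b]$ is a maximal ideal with residue
field $\wh K$. The ring $\gr_\n A_b[1/b]$ is generated over $\wh K$ by the
classes of the $\pi_i$, and hence maps isomorphically to $\wh K[Z]$. Thus
$\wh\Omega$ is the completion of the Noetherian ring $A_b[1/b]$ at $\n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Choose $b_j\in R$ with $v(b_j)$ strictly decreasing to $0$, and abbreviate the
subscript $b_j$ to $j$. In $A_j$, the element $b_{j+1}$ divides $b_j$, and
$b_j$ divides a power of $b_{j+1}$. This gives $B_{j+1}\subseteq B_j$ and maps
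$A_{j+1}\to A_j$, which are compatible with the $\varphi_j$ by continuity.
Subtracting initial forms one at a time and using \eqref{eq:grB}, we get
\begin{equation}\label{eq:intersection}
\Omega\cap\bigcap_jB_j=R.
\end{equation}

Let $f,g\in R$ be nonzero. Write $f\Omega\cap g\Omega=H\Omega$ and
$fA_j\cap gA_j=h_jA_j$. By flatness, both $H$ and $\varphi_j(h_j)$ generate
$f\wh\Omega\cap g\wh\Omega$. Thus $\varphi_j(h_j)=He_j$ with
$e_j\in\wh\Omega^\times$. Since $h_j$ divides $h_{j+1}$ in $A_j$, the sets
$e_jB_j$ decrease, and the numbers $\gamma_j=v(\bar e_j)$ are nondecreasing.
They are bounded, because the fixed nonzero initial form of $fg/H$ lies in
$\bar e_j\wh V[Z/\bar b_1^{\,2}]$ for all $j$. Put $\gamma=\sup\gamma_j$.

We construct $u\in\Omega\cap\bigcap_je_jB_j$ with $v(\bar u)=\gamma$. Since
$v(K^\times)=\RR$, there is $u_1\in\Omega$ with $v(\bar u_1)=\gamma$. Suppose
that $u_r\in\Omega$ lies in $e_jB_j+I^r\wh\Omega$ for all $j$, as $u_1$ does
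for $r=1$. Identify $I^r\wh\Omega/I^{r+1}\wh\Omega$ with the space
$\wh K[Z]_r$ of forms of degree $r$. The sets
\[
\{z\in\wh K[Z]_r\mid u_r+z\in e_jB_j+I^{r+1}\wh\Omega\}
\]
are nested cosets of $\bar e_j\bar b_j^{-2r}\wh V[Z]_r$. In coordinates they
are products of closed balls, so they have a common point by spherical
completeness of $\wh K$. Each of them is stable under adding forms whose
coefficients have valuation at least $\gamma$. We may therefore take the
common point in $K[Z]_r$. This defines $u_{r+1}\in\Omega$, and $u=\lim u_r$ is
the required element.

Put $x=Hu$. Then $x/f$ and $x/g$ lie in $\Omega$ and in every $B_j$, so
$x\in fR\cap gR$ by \eqref{eq:intersection}. Let $0\neq y\in fR\cap gR$. Then
$y/x\in\Omega$ and $y\in He_jB_j$ for all $j$. If the initial form of $y/x$
has degree $r$, its coefficients therefore have valuation at least
$\gamma_j-\gamma-2rv(b_j)$. This tends to $0$, so the initial form lies in
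$V[Z]$. Subtracting a multiple of $x$ from $y$ and repeating, we obtain
$y\in xR$. Hence $R$ is a GCD domain.

Now let $n=1$. Wang's theorem \cite[Theorem~3.1]{Wang} says that a
one-parameter deformation is coherent if the fraction field of its valuation
quotient is spherically complete with value group $\RR$. So $\wh R$ is
coherent. For $h\in R\setminus I$, Lemma~\ref{lem:basic} gives
$R/h\cong\wh R/h$, which is coherent. Let $J$ be a nonzero finitely generated
ideal of $R$. After division by a power of $\pi$, it contains such an $h$.
Then $J/(h)$ is finitely presented over $R/h$, hence over $R$, and so $J$ is
finitely presented.
\end{proof}

\section{Infinite products and ball chains}\label{sec:converse}

In this section and the next, $V$ is nondiscrete of rank one, with value group
$\Gamma\subseteq\RR$.

\begin{theorem}\label{thm:converse}
If $R$ is a GCD domain, then \eqref{star} holds.
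\end{theorem}

Call a sequence $(\xi_i)_{i\geq1}$ in $R$ \emph{rapid} if the numbers
$\alpha_i=v(\xi_i)$ satisfy
\begin{equation}\label{eq:rapid}
0<(i+2)\alpha_{i+1}\leq\alpha_i<\infty .
\end{equation}
Then $i\alpha_i\to0$ and $\sum_{i>N}\alpha_i\leq2\alpha_{N+1}$. For such a
sequence, put
\[
P_N=\xi_1\cdots\xi_N,\qquad \fa=\bigcap_N(P_N),\qquad \gamma=\sum_i\alpha_i .
\]
The ideal $\fa$ is closed, and $v\geq\gamma$ on $\fa$.

\begin{lemma}\label{lem:product}
One has $\inf\{v(x)\mid x\in\fa\}=\gamma$.
\end{lemma}

\begin{proof}
By \eqref{eq:power} and \eqref{eq:rapid}, there are $z_i\in R$ with
$\xi_i^i\equiv\xi_{i+1}^{i+2}z_i\pmod{I^i}$. Fix $N\geq1$, and put
$x_M=P_M\,\xi_M^M\,z_N\cdots z_{M-1}$ for $M\geq N$. Then
$x_{M+1}\equiv x_M\pmod{I^M}$. The limit of the $x_M$ lies in $\fa$ and has
valuation $v(x_N)\leq\gamma+N\alpha_N$.
\end{proof}

\begin{proposition}\label{prop:attained}
If $R$ is a GCD domain, then $\fa$ contains an element of valuation $\gamma$.
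\end{proposition}

\begin{proof}
Put $\mu(x)=v(x)-\gamma$ for $x\in\fa$. Choose $D_m\in\fa$ with
$\mu(D_m)\leq4^{-m^2}$ for $m\geq1$, and let $f=D_1$. Let $U$ be the set of
sums $\sum_{j\geq1}\epsilon_j\pi^j$ with $\epsilon_j\in\{0,1\}$. It is
uncountable, and the difference of two distinct members is a unit times a
power of $\pi$. For $u\in U$, put
\[
g_u=\sum_{l\geq1}D_lu^{l-1}\in\fa,\qquad d_u=\gcd(f,g_u)\in\fa .
\]
We show that $\mu(d_u)=0$ for some $u$.

Let $u_1,\dots,u_m\in U$ be distinct, and let $e$ be the greatest common
divisor of the $d_{u_i}$. By Lemma~\ref{lem:basic}, the differences $u_i-u_j$
are nonzerodivisors modulo $e$. So $e$ divides the divided difference of
$u\mapsto g_u$ at $u_1,\dots,u_m$, namely
\[
\sum_{l\geq m}D_l\,h_{l-m}(u_1,\dots,u_m)\equiv D_m\pmod I,
\]
where $h_j$ is the complete homogeneous symmetric polynomial. Hence
\begin{equation}\label{eq:overlap}
\mu(e)\leq4^{-m^2}.
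\end{equation}

Suppose that every $\mu(d_u)$ is positive. Then there is $\epsilon>0$ such that
$\mu(d_u)\geq\epsilon$ for infinitely many $u$. Fix $m$, and take $M=m^2$ such
values of $u$, with corresponding elements $d_1,\dots,d_M$. Let $e_j$ be the
least common multiple of the greatest common divisors of all $j$-element
subfamilies. Then $e_j\in\fa$ and $e_{j+1}\mid e_j\mid f$. Moreover,
$d_1\cdots d_M$ and $e_1\cdots e_M$ are associates. Indeed, this identity is
clear in a totally ordered abelian group, and every lattice-ordered abelian
group embeds in a product of such groups.

For divisors $x,y\in\fa$ of $f$, one has
\[
\mu(\operatorname{lcm}(x,y))=\mu(x)+\mu(y)-\mu(\gcd(x,y))\leq\mu(x)+\mu(y).
\]
So \eqref{eq:overlap} gives $\mu(e_m)\leq\binom Mm4^{-m^2}\leq2^{-m^2}$.
Therefore
\[
M\epsilon\leq\sum_i\mu(d_i)=\sum_j\mu(e_j)\leq m\,\mu(f)+M\,2^{-m^2},
\]
which is false for large $m$.
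\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $\gamma>0$ be real. By density, choose $0=s_0<s_1<\cdots$ in $\Gamma$ with
$0<\gamma-s_i\leq(\gamma-s_{i-1})/(i+3)$. The numbers $\alpha_i=s_i-s_{i-1}$
satisfy \eqref{eq:rapid} and have sum $\gamma$.
Proposition~\ref{prop:attained} gives $\gamma\in\Gamma$. Thus $\Gamma=\RR$.

Next consider nested balls $\{x\in K\mid v(x-z_j)\geq\rho_j\}$, for $j\geq0$,
with $(\rho_j)$ bounded above. We may assume that the chain is not eventually
constant. After rescaling, passing to a subsequence and translating, we may
assume that $z_0=0$ and that the numbers $\alpha_i=-\rho_{i-1}$ satisfy
\eqref{eq:rapid}. Choose $\xi_i\in R$ with $v(\xi_i)=\alpha_i$. Then
$\bar\xi_i(z_i-z_{i-1})\in V$. Let $t_i\in R$ lift this element, and put
$\xi_i'=\xi_i+\pi t_i$.

Apply Proposition~\ref{prop:attained} to both rapid sequences. We obtain $d$
divisible by all $P_N$, and $d'$ divisible by all
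$P'_N=\xi_1'\cdots\xi_N'$, with $v(d)=v(d')=\sum\alpha_i$. Multiplying by a
unit, we arrange that $\bar d=\bar d'$.

Let $S=R/(\pi^2,\pi_2,\dots,\pi_n)$, and let $S_K\supseteq S$ be its
localization at the elements with nonzero image in $V$. Then $\pi S_K\cong K$,
and $S\cap\pi S_K$ corresponds to $V$. In $S_K$ we have $P_N'=P_N(1+\pi z_N)$
and $d'=d(1+\pi z)$ for some $z\in K$. Hence
\[
\frac{d'}{P'_N}-\frac d{P_N}=\frac d{P_N}\,\pi(z-z_N).
\]
The left side lies in $S$, so
$v(z-z_N)\geq-\sum_{i>N}\alpha_i\geq-\alpha_N=\rho_{N-1}$ for all $N\geq1$.
Thus $z$ belongs to every ball.
\end{proof}

\section{Two parameters and polynomial rings}\label{sec:noncoherence}

\begin{theorem}\label{thm:noncoherence}
Let $V$ be nondiscrete of rank one. If $n\geq2$, then $R$ is not coherent. For
every $n\geq1$, the ring $R[X]$ is not coherent.
\end{theorem}

Passing to quotients, it suffices to treat $R$ when $n=2$, and $R[X]$ when
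$n=1$. In either case, coherence would make $R/(\pi_2,\dots,\pi_n)$ coherent,
and \eqref{star} would follow from Proposition~\ref{prop:one}(i) and
Theorem~\ref{thm:converse}. So we may assume \eqref{star}. Then $R$ is a GCD
domain by Theorem~\ref{thm:positive}.

Put $N_i=2i-1$. Choose $b_i\in R$ inductively, with $0<v(b_i)<\infty$, so that
\[
\xi_i=b_i^2-\pi\qquad\text{satisfies}\qquad
(i+2)\,v\bigl(\xi_{i+1}^{N_{i+1}}\bigr)\leq v(b_i).
\]
The sequence $(\xi_i^{N_i})$ is rapid. Proposition~\ref{prop:attained} gives
$F\in R$ divisible by every $P_M=\prod_{i\leq M}\xi_i^{N_i}$, with
$v(F)=\sum N_iv(\xi_i)$. Put
\[
F_i=F/\xi_i^{N_i},\qquad e_i=\pi^iF_i,\qquad
W_i=R/(\xi_i,\pi_2,\dots,\pi_n).
\]

\begin{lemma}\label{lem:places}
In the local ring $W_i$, the element $b_i$ is a nonunit and a nonzerodivisor,
and $F_i$ divides a power of $b_i$. Moreover, $e_i$ is a nonzerodivisor on
$R/\xi_i^{N_i}$.
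\end{lemma}

\begin{proof}
In $W_i$ we have $b_i^2=\pi$, which is a nonzerodivisor by
Lemma~\ref{lem:basic}, and $IW_i=b_i^2W_i$. Since $v(F/P_i)\leq v(b_i)$, we
have $b_i\in(F/P_i)W_i+b_i^2W_i$, so $F/P_i$ divides $b_i$ in $W_i$. For $j<i$
we have $b_j\in b_i^2W_i$, so $\xi_j=b_j^2-b_i^2$ is a unit times $b_i^2$. This
proves the claim about $F_i=P_{i-1}\cdot F/P_i$.

Thus $e_i$ is a nonzerodivisor on $W_i$. If $n=2$, then $R/\xi_i$ is
$\pi_2$-torsion-free and $\pi_2$-adically separated, so $e_i$ is a
nonzerodivisor on $R/\xi_i$ in both cases. The same then holds on
$R/\xi_i^{N_i}$.
\end{proof}

By the lemma, we can fix a power $t_i$ of $b_i$ such that
\begin{equation}\label{eq:nonvanishing}
F_i^{2i+1}\notin\n_i:=(\xi_i,\pi_2,\dots,\pi_n,t_i).
\end{equation}
The displayed generators of $\n_i$ form a regular sequence.

Let $R'$ be $R$ or $R[X]$. For a sequence $h=(h_i)$ in $R'$, of bounded degree
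in $X$, put $\sigma(h)=\sum_ie_ih_i\in R'$. The sum converges because
$\pi^i\mid e_i$.

\begin{lemma}\label{lem:sandwich}
For three such sequences $x,y,h$, consider the ideals
\[
J=\bigl(F,\sigma(x),\sigma(y)\bigr):\sigma(h),\qquad
G_i=\bigl(\xi_i^{N_i},x_i,y_i\bigr):h_i
\]
of $R'$. Then $F_iG_i\subseteq J\subseteq G_i$ for every $i$.
\end{lemma}

\begin{proof}
The closed ideal $(\xi_i^{N_i})$ contains $e_j$ for $j\neq i$. Hence
$\sigma(h)\equiv e_ih_i\pmod{\xi_i^{N_i}}$, and likewise for $x$ and $y$.
Reducing modulo $\xi_i^{N_i}$ and cancelling $e_i$ gives $J\subseteq G_i$.
Conversely, if $qh_i\equiv ax_i+a'y_i\pmod{\xi_i^{N_i}}$, then
$q\sigma(h)\equiv a\sigma(x)+a'\sigma(y)\pmod{\xi_i^{N_i}}$. Multiplying by
$F_i$ gives $F_iq\in J$.
\end{proof}

For $n=2$ we need colon ideals with many generators. The following are
Gorenstein ideals of codimension three, as studied in \cite{BE}, chosen so as
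to work in every characteristic.

\begin{lemma}\label{lem:gorenstein}
Let $d\geq2$ and $N=2d-1$. Let $\n$ be generated by a regular sequence
$u_1,u_2,u_3$ in a ring $R$. There is $h\in R$ such that
$G=(u_1^N,u_2^N,u_3^N):h$ lies in $\n^d$, and $G$ contains $2d+1$ elements
whose classes are part of an $R/\n$-basis of $\n^d/\n^{d+1}$.
\end{lemma}

\begin{proof}
Choose integers $\kappa_0,\kappa_1,\dots$ such that the Hankel matrices
$(\kappa_{j+j'})_{0\leq j,j'\leq r}$ and
$(\kappa_{j+j'+1})_{0\leq j,j'\leq r}$ have determinant $1$ for all $r$. This
can be done inductively, since each new $\kappa_l$ occurs once, with cofactor
$1$. (One obtains the Catalan numbers.)

Define a linear form $\lambda$ on $\ZZ[U_1,U_2,U_3]_{2d-2}$ by sending
$U_1^aU_2^bU_3^c$ to $\kappa_{c/2}$ if $a=b$, and to $0$ otherwise. The pairing
$(q,q')\mapsto\lambda(qq')$ on forms of degree $d-1$ is unimodular. Indeed,
monomials with $a-b=w$ pair only with those having $a-b=-w$, and each resulting
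block is one of the Hankel matrices above.

Put $\omega=(N-1,N-1,N-1)$ and
$H=\sum_{|\nu|=2d-2}\lambda(U^\nu)U^{\omega-\nu}$. For a form $q$ of degree
$j\leq d$ over any ring,
\begin{equation}\label{eq:apolar}
qH\equiv\sum_{|\rho|=2d-2-j}\lambda(qU^\rho)\,U^{\omega-\rho}
\pmod{(U_1^N,U_2^N,U_3^N)}.
\end{equation}
If $j\leq d-1$ and the right side vanishes, then the product of $q$ with any
monomial of degree $d-1-j$ lies in the kernel of the pairing. So $q=0$.

Take $h=H(u_1,u_2,u_3)$. We have $\gr_\n R=(R/\n)[U_1,U_2,U_3]$. The $U_i^N$
form a regular sequence there, so they generate the initial ideal of
$(u_1^N,u_2^N,u_3^N)$. The preceding paragraph now shows that no element of $G$
has a nonzero initial form of degree less than $d$. Thus $G\subseteq\n^d$.

Finally, the integral forms of degree $d$ for which the right side of
\eqref{eq:apolar} vanishes are the kernel of a map of free abelian groups. They
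form a direct summand of $\ZZ[U]_d$ of rank at least
$\binom{d+2}2-\binom d2=2d+1$. Their values at $(u_1,u_2,u_3)$ lie in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noncoherence}]
First let $n=2$. For $i\geq2$, let $h_i$ be given by
Lemma~\ref{lem:gorenstein} with $d=i$ and the sequence $\xi_i,\pi_2,t_i$, and
let $h_1=1$. Apply Lemma~\ref{lem:sandwich} with $x_i=\pi_2^{N_i}$ and
$y_i=t_i^{N_i}$.

If $R$ were coherent, $J$ would have a finite number $m$ of generators. Choose
$i\geq2$ with $2i+1>m$, and put $C=R/\n_i$. We have
$J\subseteq G_i\subseteq\n_i^i$. Project $\n_i^i/\n_i^{i+1}$ onto the free
summand $C^{2i+1}$ given by Lemma~\ref{lem:gorenstein}. The image of $J$
contains $F_iC^{2i+1}$. So multiplication by $F_i$ on $C^{2i+1}$ factors
through $C^m$. Taking determinants gives $F_i^{2i+1}=0$ in $C$, contrary to
\eqref{eq:nonvanishing}.

Now let $n=1$, and apply Lemma~\ref{lem:sandwich} in $R[X]$ with
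$x_i=t_i^{N_i}$, $y_i=0$ and $h_i=t_i-\xi_iX$. If $R[X]$ were coherent, then
for large $i$ the ideal $J$ would be generated by polynomials of degree less
than $N_i-1$. Fix such an $i$ and drop it from $N_i,\xi_i,t_i,\n_i$. Write
$\gr_\n R=C[U_1,U_2]$, where $U_1,U_2$ are the classes of $\xi,t$.

We claim that every $q\in G_i$ of degree less than $N-1$ lies in $\n^N[X]$.
Otherwise $q$ has a nonzero initial form $q^*\in C[U_1,U_2]_j[X]$ with $j<N$.
The product $(U_2-U_1X)q^*$ is nonzero, and $qh_i\in(\xi^N,t^N)$. Hence
$j=N-1$ and
\[
(U_2-U_1X)q^*=aU_1^N+a'U_2^N\qquad\text{with }a,a'\in C[X].
\]
Substituting $U_2=U_1X$ gives $a=-a'X^N$. The left side has degree less than
$N$ in $X$, so $a=a'=0$. This contradiction proves the claim.

It follows that $J\subseteq\n^N[X]$. But $q_0=\sum_{j<N}t^{N-1-j}\xi^jX^j$ lies
in $G_i$, so $F_iq_0\in J$. Its constant term $F_it^{N-1}$ is not in $\n^N$, by
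\eqref{eq:nonvanishing}. This is a contradiction.
\end{proof}

\section{Higher rank}\label{sec:rank}

We first adapt the higher-rank arguments of \cite{JS} and
\cite[Theorem~1.2]{Ked}.

\begin{proposition}\label{prop:rank}
If $V$ has rank greater than one and $R\to V$ has a multiplicative section,
then $R$ is neither coherent nor a GCD domain.
\end{proposition}

\begin{proof}
Some nonzero element of $V$ is divisible by all powers of some nonunit.
Applying the section gives $b,c\in R\setminus I$, with $b$ a nonunit, such that
$c\in\mathfrak P:=\bigcap_i(b^i)$. Since $b\mathfrak P=\mathfrak P\neq0$, the
ideal $\mathfrak P$ is not finitely generated. Put
$g=\sum_{i\geq1}\pi^{i^2}c/b^i\neq0$. It suffices to show that
$(c)\cap(g)=g\mathfrak P$.

Clearly $g\mathfrak P\subseteq(c)$. Suppose that $gh=cz$ with $h=b^jh'$ and
$h'\notin(b)$. For $i>j$, multiply by $b^i$, reduce modulo $I^{(i+1)^2}$, and
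cancel $cb^j$. This gives
\[
h'\sum_{l=1}^i\pi^{l^2}b^{i-l}\equiv b^{i-j}z\pmod{I^{(i+1)^2}} .
\]
Hence $\pi^{i^2}h'\in(b)+I^{(i+1)^2}$, and Lemma~\ref{lem:basic} gives
$h'\in(b)+I^{2i+1}$. Since $(b)$ is closed, $h'\in(b)$, a contradiction.
\end{proof}

The substitution in the next construction is borrowed from the non-Noetherian
unique factorization domains of Heinzer--Rotthaus--Wiegand \cite{HRW}.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $O=\mathbf Q[s]_{(s)}$ and $E=\mathbf Q(s)$, with completions
$\wh O=\mathbf Q[[s]]$ and $\wh E=\mathbf Q((s))$. Choose $y\in\wh O$
transcendental over $E$. Put
\[
C=E[[\pi,t]],\qquad D=\wh O[[\pi]]\subseteq\Lambda=\wh E[[\pi]].
\]
Let $\varphi\colon C\to\Lambda$ be the substitution $t\mapsto\pi y$. It sends a
form $G$ of degree $m$ to $G(1,y)\pi^m$, so it is injective. Define
$R=\varphi^{-1}(D)$.

The ring $R$ is $\pi$-adically closed in $C$ and satisfies
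$R\cap\pi^rC=\pi^rR$, so it is $\pi$-adically complete. We have
$\wh E=E+\wh O$. So for $a\in E$ and $m\geq1$ there is $a'\in E$ with
$at^m+a'\pi^m\in R$. Thus $R/\pi=O+tE[[t]]$, a valuation domain of rank two.

We show that the kernel of every map $\Phi\colon R^m\to R^l$ is finite free.
This gives coherence, and the case $m=2$, $l=1$ gives the GCD property. The
rings $C$ and $D$ are regular local of dimension two, and $\varphi$ preserves
the rank of a matrix. So the kernels of $\Phi$ over $C$ and of $\varphi(\Phi)$
over $D$ are free of the same rank $d$. Let $\Psi$ and $\Theta$ be matrices
whose columns are bases of these kernels. The ring $\Lambda$ is the completion
of $D_{(\pi)}$, hence flat over $D$. Therefore $\varphi(\Psi)=\Theta M$ for a
square matrix $M$ over $\Lambda$ with $\det M\neq0$. Via $\Psi$,
\begin{equation}\label{eq:kernel}
\ker\Phi\cong\{w\in C^d\mid M\varphi(w)\in N\},\qquad N=D^d\cap M\Lambda^d .
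\end{equation}

The module $N$ contains $\pi^rD^d$ for some $r$. The quotient $D^d/N$ embeds in
$\Lambda^d/M\Lambda^d$, so it has no $s$-torsion. By the Auslander--Buchsbaum
formula, $N$ is free of rank $d$. It spans $M\Lambda^d$ over $\Lambda$, because
$\Lambda/\pi^r=(D/\pi^r)[1/s]$. Hence $M^{-1}N=UD^d$ for some
$U\in\mathrm{GL}_d(\Lambda)$.

Since $E$ is dense in $\wh E$, we can write $U=U_0U_1$ with
$U_0\in\mathrm{GL}_d(E[[\pi]])$ and $U_1\in\mathrm{GL}_d(D)$. To do so, first
approximate $U$ modulo $\pi$ by a matrix over $E$. Then, for $j=1,2,\dots$,
multiply $U_0$ on the right by a factor $1+\pi^jQ_j$, with $Q_j$ a matrix over
$E$, so as to make the coefficient of $\pi^j$ in $U_0^{-1}U$ integral. As
$\varphi$ fixes $E[[\pi]]$, the module in \eqref{eq:kernel} equals $U_0R^d$,
which is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In rank one, (i)--(iii) follow from Theorems~\ref{thm:positive},
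\ref{thm:converse} and~\ref{thm:noncoherence}, together with
Proposition~\ref{prop:one}(i). In higher rank, \eqref{star} fails, and
(i)--(iii) follow from Proposition~\ref{prop:rank}, since $R=R[X]/(X)$.
Localization preserves coherence, so (iv) follows from (ii) and
Proposition~\ref{prop:one}(ii).
\end{proof}

\end{document}
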